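\documentclass[aps,prb,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\def\avg#1{\langle#1\rangle}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\cF{{\cal F}}
\def\cK{{\cal K}}
\def\cD{{\cal D}}
\def\cN{{\cal N}}

\begin{document}
\title{Exact spin zero sound and its topology in the spin-orbit coupled
Fermi liquid of magnetic dipolar fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A two-channel calculation has predicted that unpolarized spin-$\frac12$
magnetic dipolar fermions carry a zero sound with a hedgehog spin texture
over the Fermi surface at every coupling $\lambda_m$.
We analyze the same kinetic equation, with the same Hartree-Fock Landau
function, keeping all partial waves.
The exchange interaction acts on the spin as a mirror reflection, and this
reduces the longitudinal sound to a Sturm-Liouville problem.
The Pontryagin index of a mode is then fixed by its velocity.
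For the purely dipolar gas the fastest longitudinal mode, which had been
identified as topological, has index zero at every coupling.
Topological zero sound exists in the stable liquid if and only if
$\lambda_m>1/\pi$, and then there are infinitely many hedgehog modes.
A repulsive $s$-wave interaction can turn the fastest mode into a hedgehog
at arbitrarily weak coupling, and we give the exact boundary of this transition.
We also determine which of the other angular momentum sectors support
undamped modes. In particular, infinitely many transverse modes propagate
at every coupling.
\end{abstract}
\maketitle

\section{Introduction}
\label{sect:intro}

Degenerate Fermi gases of dysprosium and erbium
\cite{lu2012,aikawa2014} have made the magnetic dipolar interaction
accessible in a quantum liquid.
When the moments are left unpolarized, this interaction conserves only the
sum of spin and orbital angular momenta.
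The Fermi surface is then an ordinary sphere, while its fluctuations are
spin-orbit (SO) coupled.
This distinguishes the magnetic gas from the aligned electric one, whose
zero sound was studied in Refs.~[\onlinecite{ronen2010,chan2010}].

Fregoso and Fradkin found that the dipolar interaction ties the
magnetization to a distortion of the Fermi surface \cite{fregoso}.
The Landau matrices and stability boundaries were obtained by Sogo
{\it et al.} \cite{sogo2012} and by Li and Wu \cite{li2012}.
Sogo {\it et al.} also computed response functions numerically, with the
total angular momentum cut off at $J\sim10$.
Related Landau interactions arise from the nuclear tensor force
\cite{olsson2004}.

The most striking prediction of this theory is the topological zero sound
of Ref.~[\onlinecite{li2012}], which is a main result of the review
[\onlinecite{review}].
Keeping two partial waves, Li and Wu found a longitudinal mode with the spin
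texture $u_1\hat z+u_2\hat k$ and $|u_2|>|u_1|$ at all couplings, so that its
Pontryagin index is $\pm1$.
Ref.~[\onlinecite{li2012}] also argued that no transverse mode propagates,
because the leading transverse Landau parameter is negative.
To our knowledge, these conclusions have not been examined without a
truncation.

There is a simple reason to do so.
At weak coupling, zero sound is concentrated near the point of the Fermi
surface that moves along the wave vector $\vec q\parallel\hat z$.
A spin $\hat z$ placed there produces a molecular field proportional to
$\hat z+\hat k$, as shown below.
This field vanishes at the south pole, where the Hartree and Fock terms cancel.
It lies exactly on the border between a hedgehog and a trivial texture,
so small partial waves can decide the index.

In this article, we solve the problem with all partial waves included.
The purely dipolar liquid is stable for
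$\lambda_m<\lambda_c=(\sqrt{33}-3)/\pi\approx0.874$, and in this range we
prove the following.
The fastest longitudinal mode always has $|u_2|<|u_1|$ and index zero.
For $\lambda_m\le1/\pi$ it is the only longitudinal mode, and no mode is
topological.
For $\lambda_m>1/\pi$ it is accompanied by infinitely many slower modes.
Every one of these is a hedgehog, and their velocities $s_nv_f$ obey
\be
\ln(s_n-1)=-\frac{2\pi n}{\sqrt{\pi\lambda_m-1}}+O(1).
\label{eq:main}
\ee
We also include an $s$-wave interaction, and classify the modes
throughout the stable region.
All statements refer to the model of Refs.~[\onlinecite{li2012,review}]:
spin $\frac12$, zero temperature, no collisions, $q\ll k_f$, and the
Hartree-Fock Landau function.

The Landau interaction is put in closed form in Sect.~\ref{sect:landau}.
The longitudinal modes and their topology are obtained in
Sect.~\ref{sect:long}, and the remaining modes in Sect.~\ref{sect:other}.
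Sect.~\ref{sect:concl} contains the conclusions.

\section{The SO coupled Landau interaction in closed form}
\label{sect:landau}

We recall the kinetic equation in Sect.~\ref{sect:kinetic}, diagonalize
the interaction in Sect.~\ref{sect:mirror}, and set up the counting of
modes in Sect.~\ref{sect:count}.

\subsection{A quick overview of the kinetic equation}
\label{sect:kinetic}

Write the spin part of the distribution as
$\delta n=-(\partial n_0/\partial\epsilon)\,\vec u(\hat k)\cdot\vec\sigma\,
e^{i(\vec q\cdot\vec r-\omega t)}$, and let $\vec h(\hat k)\cdot\vec\sigma$
be the amplitude of the induced quasiparticle energy.
The density channel decouples and is not considered.
We use polar angles $(\theta,\phi)$ about $\vec q\parallel\hat z$, with
$z=\cos\theta$ and $\rho=\sin\theta$.
The average over the sphere is $\avg{\cdots}$, and
$(u,v)=\avg{\vec u^{\,*}\cdot\vec v}$.
With $s=\omega/(v_fq)$, the linearized Boltzmann equation of
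Refs.~[\onlinecite{li2012,review}] becomes
\be
\vec u=w\,\vec h,\qquad w=\frac{z}{s-z},\qquad \vec h=\cF\vec u,
\label{eq:kinetic}
\ee
\be
(\cF\vec u)(\hat k)=f\avg{\vec u}+\frac{2g}{3}\int\frac{d\Omega_{k'}}{4\pi}
\big[T(\hat z)-T(\hat p)\big]\vec u(\hat k').
\label{eq:F}
\ee
Here $T(\hat n)=3\hat n\hat n^T-1$ and
$\hat p=(\hat k-\hat k')/|\hat k-\hat k'|$.
For atoms of mass $m_a$, the dipolar coupling is
\be
g=\frac{\pi\lambda_m}{2},\qquad
\lambda_m=\frac{g_F^2\mu_B^2m_ak_f}{\pi^2\hbar^2}.
\ee
We have added the Landau parameter $f=F_0^a$ of a contact interaction.
To first order in the scattering length, $f=-2k_fa_s/\pi$.
The purely dipolar gas has $f=0$.

By a mode we mean a nonzero square-integrable solution with $s>1$, outside
the particle-hole continuum.
The kernel of $\cF$ is bounded and is continuous for $\hat k\ne\hat k'$,
so $\vec h$ is continuous.
The distribution $\vec u$ itself vanishes on the equator, but the axis of the
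spin is everywhere that of $\vec h$.
The departure from local equilibrium, $\vec u+\vec h=s\vec h/(s-z)$, is a
positive multiple of $\vec h$.
We therefore define the Pontryagin index $N$ as the degree of the map
$\hat k\mapsto\vec h/|\vec h|$, where $\vec h$ is the real field at a given
phase of the wave.
It changes sign after half a period.
For the $J_z=0$ modes at $f=0$, we shall see that $N$ equals the index of
the projected texture
\be
u_1\hat z+u_2\hat k,\qquad u_1=\avg{u_z},\quad u_2=\avg{\hat k\cdot\vec u},
\label{eq:proj}
\ee
whose two amplitudes are the ones retained in Ref.~[\onlinecite{li2012}].

\subsection{The exchange interaction as a mirror reflection}
\label{sect:mirror}

The matrix $H=1-2\hat p\hat p^T$ is the reflection that interchanges
$\hat k$ and $\hat k'$, and $-\frac23T(\hat p)=H-\frac13$.
Write $H=\hat k\hat k'^T+K$.
Then $K$ annihilates $\hat k'$, and it maps the tangent plane at $\hat k'$
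onto the one at $\hat k$.
If $\cK$ denotes the integral operator with kernel $K$, Eq.~(\ref{eq:F}) reads
\be
\cF\vec u=(f-g)\avg{\vec u}+2g\,u_1\hat z+g\,u_2\hat k+g\,\cK\vec u .
\label{eq:closed}
\ee
At $f=0$, a spin $\hat z$ concentrated at the north pole thus produces the field
$g(\hat z+\hat k)$ mentioned in Sect.~\ref{sect:intro}.

The operator $\cK$ annihilates radial fields.
Let $\nabla$ be the gradient on the sphere, and let $L^{-2}$ be the inverse
of $-\nabla^2$ on functions $\psi$ of zero mean.
On tangent fields we have
\be
\cK\,\nabla\psi=\nabla L^{-2}\psi,\qquad
\cK\,(\hat k\times\nabla\psi)=-\hat k\times\nabla L^{-2}\psi .
\label{eq:K}
\ee
By rotational covariance, it suffices to check the $x$-component of the
first identity at $\hat k=\hat z$.
For $\hat k'$ at $(\theta,\phi)$, the reflection fixes $\hat e_\phi$ and sends
$\hat x\cos\phi+\hat y\sin\phi$ to $-\hat e_\theta$.
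Hence $H\hat x=-\cos\phi\,\hat e_\theta-\sin\phi\,\hat e_\phi$.
This is a bounded tangent field with divergence $-\cos\phi\cot(\theta/2)$.
Integration by parts gives
\be
\hat x\cdot(\cK\nabla\psi)(\hat z)=\avg{\cos\phi\,\cot(\theta/2)\,\psi}.
\ee
The kernel of $L^{-2}$ is $-\ln(1-\hat k\cdot\hat k')$.
Its $x$-derivative at $\hat k=\hat z$ is
$\hat k'_x/(1-\cos\theta)=\cos\phi\cot(\theta/2)$, which proves the first
identity.
The second follows because a reflection reverses orientation,
$H(\hat k'\times\vec v)=-\hat k\times H\vec v$.

Eqs.~(\ref{eq:closed}) and (\ref{eq:K}) give the whole spectrum of $\cF$.
The field $\hat k$ has eigenvalue $g$.
The fields $\hat k\times\nabla Y_{Jm}$ have eigenvalue $-g/[J(J+1)]$.
For $J\ge2$, the fields $\nabla Y_{Jm}$ and $\hat kY_{Jm}$ have eigenvalues
$g/[J(J+1)]$ and $0$.
In the remaining $J=1^+$ channel, the normalized gradient field has
components $(\sqrt{2/3},\sqrt{1/3})$ in the basis $L=0,2$, so that
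\be
\cF_{1^+}=\begin{pmatrix} f\pm g+g/3&\sqrt2\,g/6\\
\sqrt2\,g/6& g/6\end{pmatrix}.
\ee
The upper sign holds for $J_z=0$, and the lower one for $J_z=\pm1$.
These values agree with the low-order Landau parameters of
Refs.~[\onlinecite{sogo2012,li2012}].

\subsection{Stability and the counting of modes}
\label{sect:count}

The spin channel is stable when $M=1+\cF$ is positive definite, that is, when
\be
g<2,\qquad 1+f>\frac{g(4+g)}{6+g}.
\label{eq:stable}
\ee
We assume this and $g>0$ from now on.
At $f=0$ it gives the value of $\lambda_c$ quoted above.

Eq.~(\ref{eq:kinetic}) is the eigenvalue problem $zM\vec u=s\vec u$, and $zM$
is similar to the self-adjoint operator $M^{1/2}zM^{1/2}$.
Since $\cF$ is compact, the spectrum above $1$ is discrete and can accumulate
only at $1$.
Let $\cN(s)$ be the number of modes faster than $s\ge1$ in a given symmetry
sector.
By the min-max principle \cite{reed}, $\cN(s)$ is the largest dimension of a
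subspace of that sector on which
\be
(v,zv)>s\,(v,M^{-1}v).
\label{eq:minmax}
\ee
A stable modification of $\cF$ of rank $r$ changes $M^{-1}$ by an operator
of rank $r$.
It therefore changes $\cN(s)$ by at most $r$.

The sectors are labeled by $J_z=m$.
The $m=0$ sector splits further into the longitudinal fields
$u_r(z)\hat k+u_\theta(z)\hat e_\theta$ and the azimuthal fields
$u_\phi(z)\hat e_\phi$.

\section{The longitudinal zero sound and its topology}
\label{sect:long}

We reduce the longitudinal sector to one dimension in
Sect.~\ref{sect:reduce}, and relate the index to the velocity in
Sect.~\ref{sect:index}.
The fastest mode is treated in Sect.~\ref{sect:fast}.
The cases $g\le\frac12$ and $g>\frac12$ are completed in
Sects.~\ref{sect:weak} and \ref{sect:tower}.

\subsection{Reduction to a Sturm-Liouville problem}
\label{sect:reduce}

For $u_\theta=\rho P_l'(z)$, Eq.~(\ref{eq:K}) and Legendre's equation show
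that $g\cK(u_\theta\hat e_\theta)=(y/\rho)\hat e_\theta$, where
$-y''=gu_\theta/\rho$ and $y(\pm1)=0$.
By completeness this holds for every $u_\theta$, with $y'$ square integrable.
The molecular field of a longitudinal mode is therefore
\be
\vec h=A\hat z+B\hat k+\frac{y}{\rho}\,\hat e_\theta,\qquad
A=\kappa u_1,\quad B=gu_2,\quad \kappa\equiv g+f .
\label{eq:h}
\ee
The equations are real, so we take $A$, $B$ and $y$ to be real.
The components of $\vec h$ are
\be
h_r=Az+B,\qquad \rho h_\theta=y-A\rho^2,\qquad h_z=A+Bz-y .
\ee
Define
\be
W(s)=\avg{w}=\int_0^1\frac{z^2\,dz}{s^2-z^2}
=\frac s2\ln\frac{s+1}{s-1}-1,
\ee
and note that $\avg{wz}=sW$.
Introduce the operator with Dirichlet conditions at $z=\pm1$,
\be
\cD=-\frac{d^2}{dz^2}-Q,\qquad Q=\frac{gz}{(s-z)(1-z^2)}.
\ee
It satisfies
\be
\cD\rho^2=2-gw .
\label{eq:Drho}
\ee
Substituting $\vec u=w\vec h$ in the definitions of $y$, $u_1$ and $u_2$
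shows that Eq.~(\ref{eq:kinetic}) is equivalent to
\begin{align}
\cD y&=-gAw,\label{eq:y}\\
A&=\kappa\,[WA+sWB-\avg{wy}],\label{eq:A}\\
(1-gW)B&=gsWA.\label{eq:B}
\end{align}

\subsection{The sound velocity determines the Pontryagin index}
\label{sect:index}

The function
\be
(1+s)W(s)=\int_0^1\frac{z^2}{s-z}\,\frac{1+s}{s+z}\,dz
\label{eq:mono}
\ee
decreases strictly from $\infty$ to $0$ on $s>1$.
There is thus a unique velocity $s_*(g)$, independent of $f$, with
\be
g\,(1+s_*)\,W(s_*)=1 .
\label{eq:sstar}
\ee
{\it For $\kappa\ne0$, a longitudinal mode has $|N|=1$ if $s<s_*$ and $N=0$
if $s>s_*$, and in both cases $\vec h$ has no zeros.
If $s=s_*$, then $\vec h$ vanishes at the south pole.}
We show this in three steps.

\subsubsection{The radial field does not vanish identically}

Suppose that $A=B=0$ for a mode.
Then $y\neq0$ and $\cD y=0$, and Eq.~(\ref{eq:A}) gives $\avg{wy}=0$.
Multiplying Eq.~(\ref{eq:Drho}) by $y$ and integrating, we get $\avg{y}=0$.

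This is impossible, by the comparison argument of Sturm and Makai
\cite{makai1952}.
The potential $Q$ has only simple poles at $\pm1$, so $y$ has finitely many
zeros.
Since $Q<0$ on $(-1,0)$, any interior zero $z_j$ is positive.
Since $Q$ is positive and increasing on $(0,1)$, we have $Q(z_j+x)>Q(z_j-x)$
for $x>0$.
On the two arches of $y$ adjacent to $z_j$, put $\eta_\pm(x)=|y(z_j\pm x)|$.
These functions have the same initial data, and
\be
(\eta_-'\eta_+-\eta_-\eta_+')'=[Q(z_j+x)-Q(z_j-x)]\,\eta_+\eta_->0 .
\ee
Thus $\eta_-/\eta_+$ increases from $1$, and the left arch is at least as long
as the right one and has a larger area.
It follows that $\int y\,dz$ is an alternating sum of strictly decreasing
terms, and it cannot vanish.

\subsubsection{Slow modes are hedgehogs}

If $s<s_*$, then $gsW>1-gW$, and clearly also $gsW>gW-1$.
Eq.~(\ref{eq:B}) and the first step give $|B|>|A|$.
The radial component $h_r=Az+B$ then has the sign of $B$ on the whole sphere.
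Shrinking the tangential component to zero deforms $\vec h/|\vec h|$ into
$\pm\hat k$, so $|N|=1$.

\subsubsection{Fast modes are trivial}

We first show that $\cD$ is positive definite for $s\ge s_*$, using a
Bargmann-type bound \cite{bargmann1952}.
The Cauchy-Schwarz inequality on $(-1,z)$ and $(z,1)$ gives
$y(z)^2\le\frac12\rho^2\int y'^2dz$, and so
\be
\int_{-1}^1Qy^2\,dz\le\Big(\frac g2\int_0^1w\,dz\Big)\int_{-1}^1y'^2\,dz .
\ee
By Eq.~(\ref{eq:mono}), and because $w$ is increasing,
\be
(1+s)W\ge\int_0^1zw\,dz>\frac12\int_0^1w\,dz .
\ee
The bracket above is therefore smaller than $g(1+s)W\le1$, as required.

For $s\ge s_*$ we also have $gW<1$.
If $A$ were zero, Eqs.~(\ref{eq:y}) and (\ref{eq:B}) would give $y=B=0$.
We may thus take $A>0$.
Then $0<B<A$ for $s>s_*$, and $B=A$ for $s=s_*$.
At the poles, $\vec h(\pm\hat z)=(A\pm B)\hat z$, which proves the claim for
$s=s_*$.

Away from the poles, Eqs.~(\ref{eq:Drho}) and (\ref{eq:y}) give
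\be
\rho h_\theta=-2AY,\qquad Y=\cD^{-1}1 .
\ee
Testing $\cD Y=1$ against the negative part of $Y$ shows that $Y\ge0$.
At an interior zero we would have $Y''=-1$, which contradicts $Y\ge0$.
Hence $h_\theta<0$ for $0<\theta<\pi$, as for the constant field $\hat z$.
For $s>s_*$, the linear interpolation between $\vec h$ and $\hat z$ therefore
never vanishes, and $N=0$.

At $f=0$ we have $u_2/u_1=B/A$, so the texture (\ref{eq:proj}) has the same
index as $\vec h$ in both cases.

\subsection{The fastest mode and the topological transition}
\label{sect:fast}

Where $\cD$ is invertible and $gW\ne1$, we can eliminate $y$ and $B$.
This gives the exact dispersion equation
\be
\kappa\,\Phi(s)=1,\qquad
\Phi=gR+\frac{W+g(s^2-1)W^2}{1-gW},\qquad R(s)=\avg{w\,\cD^{-1}w}.
\label{eq:disp}
\ee
The function $\Phi$ decreases strictly between its poles and tends to zero as
$s\to\infty$.
To see this, let $M_0\ge1$ be the operator $M$ at $\kappa=0$ in the
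longitudinal sector.
By construction, $\Phi=\avg{u_z}$ for the solution of
$(s-zM_0)\vec u=z\hat z$.
With $S=M_0^{1/2}zM_0^{1/2}$ and $e=M_0^{-1/2}\hat z$, this means
\be
\Phi(s)=\big(e,(s-S)^{-1}Se\big)=\int\frac{x\,d\nu(x)}{s-x}
=\int\frac{x^2\,d\nu(x)}{s^2-x^2},
\ee
where $\nu$ is the spectral measure of $S$ in the state $e$.
The last step uses that $\nu$ is even: the map
$\vec u(\hat k)\mapsto\vec u(-\hat k)$ fixes $e$ and reverses $S$.
Both properties of $\Phi$ follow.

On $[s_*,\infty)$ there is no pole, and Eq.~(\ref{eq:sstar}) gives
$\Phi(s_*)=1/g+gR(s_*)$.
We conclude that {\it at most one longitudinal mode has $s\ge s_*$, and a
trivial mode, $s>s_*$, exists if and only if}
\be
\kappa>\kappa_*(g)\equiv\frac{g}{1+g^2R(s_*)} .
\label{eq:kstar}
\ee

Since $\cD$ is positive at $s_*$, we have $R(s_*)>0$ and $\kappa_*<g$.
The purely dipolar gas has $\kappa=g$, so {\it its fastest longitudinal mode
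is trivial at every coupling}.
Explicitly, subtracting Eqs.~(\ref{eq:A}) and (\ref{eq:B}) at $f=0$ gives
\be
\frac{u_2}{u_1}=1-\frac{g^2R(s)}{1+g(s-1)W(s)}<1
\label{eq:ratio}
\ee
for this mode.
The inequality $|u_2|>|u_1|$ of Refs.~[\onlinecite{li2012,review}] is thus
reversed when all partial waves are kept.
The two-channel truncation replaces $\cK$ by its diagonal element in the
state $\hat z$, and this discards the response $R$ that decides the sign.

\subsection{The single mode for $g\le\frac12$}
\label{sect:weak}

We now show that {\it for $g\le\frac12$ there is exactly one longitudinal mode
if $\kappa>\kappa_-$, and none otherwise}, where
\be
\kappa_-=-\frac{g}{1-g^2R_1}<0,\qquad R_1=\lim_{s\to1^+}R(s).
\label{eq:kminus}
\ee

Put $t=1-z$. For every $s>1$ we have $Q\le g/(2t^2)\le1/(4t^2)$.
The function $y_0=\frac49(2^{3/2}t^{1/2}-t^2)$ is positive on $0<t<2$ and obeys
$-y_0''-y_0/(4t^2)=1$.
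For a smooth $y$ vanishing near the endpoints, the substitution
$y=y_0\xi$ gives
\be
\int(y'^2-Qy^2)\,dz\ge\int\Big(y_0^2\xi'^2+\frac{y^2}{y_0}\Big)dz
\ge\int\frac{y^2}{y_0}\,dz .
\ee
Hence $\cD$ is positive definite. Since $2y-y^2/y_0\le y_0$, we also get
\be
\avg{\cD^{-1}1}=\sup_y\avg{2y-y'^2+Qy^2}\le\avg{y_0}=\frac{16}{27}.
\label{eq:1627}
\ee

The only pole of $\Phi$ is therefore the velocity $s_r$ defined by $gW(s_r)=1$.
The second term of $\Phi$ tends to $-1/g$ as $s\to1$.
By monotonicity $R_1$ exists, possibly as $+\infty$, and
$\Phi(1^+)=gR_1-1/g$.
We claim that $g^2R_1<1$.

For $g\ge\frac14$, use Eq.~(\ref{eq:Drho}) to write
\be
g^2R=4\avg{\cD^{-1}1}-\frac43-g\avg{\rho^2w}.
\ee
As $s\to1$, $\avg{\rho^2w}\to\frac13$.
Eq.~(\ref{eq:1627}) then gives $g^2R_1\le\frac{28}{27}-\frac g3<1$.

For $g\le\frac14$, use Hardy's inequality $\int y'^2\ge\frac14\int y^2/t^2$.
For $z<0$, use also $|w|\le\frac12$ and $y^2\le\frac12\rho^2\int y'^2$.
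These place $\cD$ between $1-2g$ and $1+g/4$ times $-d^2/dz^2$, so that
\be
\frac{R^{(0)}}{1+g/4}\le R\le\frac{R^{(0)}}{1-2g}.
\label{eq:R0}
\ee
Here $R^{(0)}(s)$ is the value of $R$ at $g=0$.
Integrating $-y''=w$ once shows that it is the variance of $z+s\ln(s-z)$
on the sphere.
It is bounded on $s>1$ and tends to $\frac13$ as $s\to1$.
Thus $R_1\le\frac23$, and the claim holds again.

It follows that $\Phi$ falls from $1/\kappa_-$ to $-\infty$ on $(1,s_r)$, and
from $+\infty$ to $0$ on $(s_r,\infty)$.
For $\kappa\neq0$, Eq.~(\ref{eq:disp}) has one root if $\kappa>\kappa_-$ and
none otherwise.
No mode occurs at $s_r$ itself, since Eqs.~(\ref{eq:y})--(\ref{eq:B}) would
force $A=y=B=0$.
For $\kappa=0$ the only mode is the perfect hedgehog $\vec h\propto\hat k$ at
$s=s_r$.
This proves the statement.
The mode is a hedgehog precisely in the window $\kappa_-<\kappa<\kappa_*$.

The weak-coupling limits follow from Eq.~(\ref{eq:R0}).
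As $g\to0$, we have $\kappa_*-g\simeq-g^3/3$ and $\kappa_--g\simeq-2g$.
To leading order at each end, the hedgehog window is
\be
\frac{\pi^4}{48}\lambda_m^3<k_fa_s<\frac{\pi^2}{2}\lambda_m .
\label{eq:window}
\ee
At $f=0$, Eq.~(\ref{eq:disp}) reads $(1-gW)(1-gW-g^2R)=(gsW)^2$.
For $g\to0$ this forces $s\to1$ and $gW=\frac12+O(g^2)$, whence
\be
s-1\simeq2e^{-2-1/g},\qquad 1-\frac{u_2}{u_1}\simeq\frac{g^2}{3}.
\ee
The two-channel equation has $6/(7g)$ in place of the exponent $1/g$.

\subsection{The tower of hedgehog modes for $g>\frac12$}
\label{sect:tower}

Near the north pole and for $s\to1$, the potential $Q$ approaches
$g/(2t^2)$.
An attractive inverse-square potential binds a geometric series of states
once its coefficient exceeds $\frac14$ \cite{case1950}, as in the Efimov effect
\cite{efimov1970}.
The number of bound states then diverges logarithmically at threshold
\cite{kirsch1988}.
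Here we obtain, {\it for $g>\frac12$ and every stable $f$,}
\be
\cN(s)=\frac{\tau}{2\pi}\ln\frac1{s-1}+O(1),\qquad\tau=\sqrt{2g-1},
\label{eq:count}
\ee
as $s\to1$ at fixed couplings.

Changing $\kappa$ is a rank-one modification, so we may set $\kappa=0$.
The radial and tangential fields then decouple, and the radial ones contribute
only the mode $s_r$.
On tangential fields $\cK$ is positive and $M^{-1}=1-{\cal A}$, with
${\cal A}^{-1}=1+(g\cK)^{-1}$.
Since $1-z/s=(1+w)^{-1}$, Eq.~(\ref{eq:minmax}) counts the eigenvalues above
$1$ of $(1+w)^{1/2}{\cal A}(1+w)^{1/2}$.
These are also the eigenvalues of ${\cal A}^{1/2}(1+w){\cal A}^{1/2}$.
Their number is the number of negative directions of $(g\cK)^{-1}-w$.

On the field $(y/\rho)\hat e_\theta$, the quadratic form of $(g\cK)^{-1}-w$ is
$\avg{y\cD y}/g$.
By Sturm's oscillation theorem, we only need to count the zeros of a solution
of $\cD y=0$, up to a bounded error.
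With $\varepsilon=s-1$,
\be
Q=\frac{g(1-t)}{t(2-t)(t+\varepsilon)} .
\ee
For $t\ge1$ we have $Q\le0$, so there is at most one zero.
For $t\le\varepsilon$ we have $Q\le g/(2\varepsilon t)$.
After rescaling $t$ by $\varepsilon$, comparison with a Bessel equation bounds
the number of zeros there independently of $\varepsilon$.

For $\varepsilon\le t\le1$, put $r=\ln t$ and $y=t^{1/2}\eta(r)$. Then
\be
\frac{d^2\eta}{dr^2}+\Big[\frac{\tau^2}{4}+\delta(r)\Big]\eta=0,\qquad
\delta=O(t+\varepsilon/t).
\ee
The integral of $|\delta|$ over $\ln\varepsilon\le r\le0$ is bounded uniformly
in $\varepsilon$.
The phase defined by $\tan\vartheta=\tau\eta/(2\eta')$ obeys
$\vartheta'=\tau/2+(2\delta/\tau)\sin^2\vartheta$.
It therefore advances by $(\tau/2)\ln(1/\varepsilon)+O(1)$, and each advance
by $\pi$ gives one zero.
This proves Eq.~(\ref{eq:count}), and hence Eq.~(\ref{eq:main}).

By Sects.~\ref{sect:index} and \ref{sect:fast}, for $\kappa\ne0$ all of these
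modes are hedgehogs, except the fastest one when $\kappa\ge\kappa_*$.
On the single line $\kappa=0$, the tangential modes have fields that vanish at
the poles, and their index is undefined.

\section{The azimuthal and transverse modes}
\label{sect:other}

On the azimuthal fields with $J_z=0$, Eq.~(\ref{eq:K}) gives $\cF\le0$.
Then $M^{-1}\ge1\ge z$, and Eq.~(\ref{eq:minmax}) allows no mode.
This is consistent with the numerical response found in
Ref.~[\onlinecite{sogo2012}].

A mode with $J_z=m\ne0$ cannot be topological.
A rotation by $\pi/|m|$ about $\hat z$ sends its real field $\vec h$ to
$-\vec h$.
A rotation preserves the degree, while $\vec h\to-\vec h$ reverses it.
Thus $N=0$ whenever it is defined.

It remains to decide whether such modes exist.
We show that {\it the sector $J_z=m\neq0$ has no mode if $2g\le m^2-1$, and
infinitely many otherwise}.
Write the tangential part of a field in this sector as
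$\vec v=\nabla\psi_1+\hat k\times\nabla\psi_2$, and let
$\psi_\pm=\psi_1\pm i\psi_2$.
Direct substitution and Eq.~(\ref{eq:K}) give
\be
v_\theta\pm iv_\phi=D_{\pm m}\psi_\pm,\qquad
(v,\cK v)={\rm Re}\,\avg{\psi_+^*\psi_-},\qquad
\|\cK v\|^2=\frac12\sum_\pm\avg{\psi_\pm^*L^{-2}\psi_\pm},
\label{eq:helicity}
\ee
where $D_\mu=\partial_\theta-\mu/\sin\theta$.

\subsection{Absence of modes below the threshold}

For $|\mu|\ge1$, take $X=(1+\mu)\tan(\theta/2)$ and expand
$\avg{(1-z)|D_\mu\psi+X\psi/(1-z)|^2}\ge0$.
Integration by parts gives the Hardy inequality
\be
\avg{(1-z)|D_\mu\psi|^2}\ge
\Big\langle\Big[1+\mu+\frac{\mu^2-1}{1+z}\Big]|\psi|^2\Big\rangle
\ge\frac{(1+\mu)^2}{2}\|\psi\|^2 .
\ee
There are no boundary terms, since functions vanishing near the poles are
dense in the form domain for $m\ne0$.
Applying this with $\mu=\pm m$, we find
\be
(v,(1-z)v)\ge\frac14\sum_\pm(m\pm1)^2\|\psi_\pm\|^2
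\ge\frac{m^2-1}{2}\,(v,\cK v).
\ee
A radial component only increases the left-hand side.
The condition $2g\le m^2-1$ requires $|m|\ge2$, where $\cF=g\cK$.
It then implies $z\le1-\cF\le M^{-1}$, and Eq.~(\ref{eq:minmax}) allows no mode.

\subsection{Infinitely many modes above the threshold}

Let $2g>m^2-1$.
Since $\cF-g\cK$ has finite rank, it suffices to take $M=1+g\cK$.
Then $M^{-1}\le1-g\cK+C\cK^2$ with $C=g^2/(1-g/2)$.
Choose trial functions $\psi_\pm=c_\pm\theta^{-1}\eta(r)e^{im\phi}$ with
$r=\ln\theta$.
Here $c_\pm$ and $\eta$ are real, and $\eta$ is smooth with compact support
in $\theta<\theta_0$.
The operator $L^{-2}$ is compact, so its norm on functions supported in this
cap tends to zero with $\theta_0$.
Eq.~(\ref{eq:helicity}) gives
\be
2\,(v,[z-M^{-1}]v)\ge
\Big[gc_+c_--\frac14\sum_\pm(m\pm1)^2c_\pm^2\Big]\int\eta^2dr
-\frac{c_+^2+c_-^2}{4}\int\eta'^2dr-o(1)\int(\eta^2+\eta'^2)\,dr,
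\ee
where $o(1)\to0$ as $\theta_0\to0$, uniformly in $\eta$.

Because $2g>m^2-1$, we can choose $c_\pm$ to make the first bracket positive.
The right-hand side is then positive for small $\theta_0$, provided that
$\int\eta'^2/\int\eta^2$ is small enough.
Disjoint translates of one wide bump span an infinite-dimensional space of
such functions.
All operators involved have real matrix elements between them, so positivity
extends to complex combinations.
By Eq.~(\ref{eq:minmax}), $\cN(1)=\infty$.

For $J_z=\pm1$ the condition holds for every $g>0$.
Transverse modes therefore always propagate, although the leading transverse
Landau parameter of the dipolar gas is negative.
For $J_z=\pm2$ the threshold is $g=\frac32$, which lies in the stable region
only for $f>0$.
For $|J_z|\ge3$ the threshold is never reached.

\subsection{More discussions}

Any truncation in $J$ makes $\cF$ of finite rank, and so leaves only finitely
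many modes.
This is why the towers are absent from earlier calculations.
Conversely, Eq.~(\ref{eq:count}) is unchanged by adding finitely many
Landau parameters $F_l^a$, as long as the liquid remains stable.

Two limitations matter for real gases.
First, the tower lies very close to the continuum.
For the purely dipolar gas, its geometric factor $e^{-2\pi/\tau}$ is below
$10^{-2}$ throughout the stable range.
Finite $q$ and collisions are expected to cut it off, and we have not
studied this.
Second, the point $f=0$ is only $O(g^3)$ away from the topological transition
at weak coupling.
Corrections to the Hartree-Fock Landau function, which are known to affect
dipolar zero sound in two dimensions \cite{lu2013}, can shift the lower end of
the window (\ref{eq:window}).
Our result at $f=0$ settles the model in which the topological zero sound was
proposed, but it does not determine those corrections.
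The interior of the window, with $k_fa_s$ comparable to $\lambda_m$, appears
to be the more robust place to look for a hedgehog mode.

\section{Conclusions}
\label{sect:concl}

We have classified the spin zero sound of the spin-$\frac12$ magnetic dipolar
Fermi liquid without truncating partial waves.
Up to terms of finite rank, the Landau interaction is the inverse Laplacian
on tangent fields, with opposite signs for gradients and curls.
Only longitudinal modes can carry a Pontryagin index, and they do so when
they are slower than the velocity $s_*$ of Eq.~(\ref{eq:sstar}).
In the purely dipolar gas the fastest longitudinal mode is always trivial,
and topological zero sound appears as an infinite tower for
$1/\pi<\lambda_m<\lambda_c$.
An $s$-wave repulsion drives the fastest mode through a topological
transition on the line given by Eq.~(\ref{eq:kstar}).
For larger hyperfine spins the exchange term mixes spin multipoles of
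different ranks, and the corresponding classification remains open.

\end{document}
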